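\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{{\mathsf T}}
\newcommand{\LW}{{\rm LW}}
\newcommand{\ov}{\overrightarrow}

\title{Cuts, Resistances, and the Walk Distances in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The walk distances $d_t$ of a graph are obtained from the logarithms of the entries of $(I-tA)^{-1}$. Chebotarev proved that, after rescaling, they converge at the upper end of the range of $t$ to a resistance distance, and hence to a squared Euclidean distance. We extend this result to the interior of the range. For every graph and every admissible $t$, the number $e^{-d_t(i,j)}$ is the probability that $i$ and $j$ lie in the same tree of a random forest, so that $1-e^{-d_t}$ is an $\ell_1$-metric. We find all functions $\psi$ such that $\psi(d_t)$ is always an $\ell_1$-metric, or always squared Euclidean: in both cases, they are the nonnegative mixtures of $1-e^{-sx}$ with $1\le s\le\infty$. The distance $d_t$ itself is squared Euclidean whenever its diameter is at most $\ln3$, regardless of the number of vertices, and $\ln 3$ cannot be replaced by $1.2565$. Finally, $d_t$ is squared Euclidean for all edge weights and all $t$ exactly when the graph has no $K_{2,3}$ minor.
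\end{abstract}

\section{Introduction}

The two standard metrics on the vertices of a graph have very different geometry. Any finite metric is a weighted shortest path distance. The resistance distance, in contrast, is always squared Euclidean, which allows one to use it in kernel methods. It is even a nonnegative combination of cuts, since by Kirchhoff's formula the resistance between two vertices is proportional to the weight of the spanning $2$-forests that separate them \cite{SeshuReed}.

The walk distances $d_t$, where $0<t<\rho^{-1}$ and $\rho$ is the spectral radius of the adjacency matrix, connect these two extremes. Chebotarev \cite{CheBottle,CheWalk} showed that they are graph-geodetic metrics and that, suitably scaled, they tend to the shortest path distance as $t\to0$ and to the \emph{long walk distance} as $t\to\rho^{-1}$. By Theorem~8 of \cite{CheWalk}, the long walk distance is the resistance distance of a reweighted graph; by Corollary~10 there, it is therefore squared Euclidean. Further formulas were obtained in \cite{CheBapBal,CheDeza}.

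These conclusions concern only the endpoint of the range of $t$, and for the other values the geometry has remained unclear. Avrachenkov, Chebotarev, and Rubanov \cite{ACR} noted that the logarithmic similarities underlying $d_t$ need not be kernels. Distances built from a resolvent without taking logarithms, such as the recent Whittle--Mat\'ern metrics \cite{BolinSimas}, are squared Euclidean by construction, but they are not graph-geodetic. Two known facts about the matrix $(e^{-d_t(i,j)})$ are close to our subject. Its entrywise powers with exponents $s\ge1$ are inverse M-matrices \cite{Chen,DMS}. Also, by a result of Lupu \cite{Lupu} on the Gaussian free field (see also \cite{ForsSteif}), $\frac2\pi\arcsin e^{-d_t(i,j)}$ is the probability that $i$ and $j$ share a block of a random partition. The latter fact does not reduce to the cut structure of the resistance distance at the endpoint, because $1-\frac2\pi\arcsin e^{-x}$ is of order $\sqrt x$ for small~$x$.

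In this paper, we carry the endpoint theorem of \cite{CheWalk} and its consequences over to finite values of the parameter. Sections~\ref{s_not} and~\ref{s_prel} collect the notation and known facts. Section~\ref{s_res} gives an exact resistance formula for every $t$. The main results follow. In Section~\ref{s_forest}, we show that $e^{-d_t}$ itself is the connection probability of a random forest, whence $1-e^{-d_t}$ is a combination of cuts. Section~\ref{s_trans} shows that this is best possible, by determining all transformations that make every walk distance squared Euclidean. In Section~\ref{s_small}, we prove that no transformation is needed if the diameter of $d_t$ is at most $\ln3=1.0986\ldots$; the optimal threshold is at most $1.2564\ldots$, and we do not determine it exactly. Section~\ref{s_minor} characterizes the graphs for which no restriction on $t$ or on the weights is needed. In Section~\ref{s_logfor}, all this is transferred to the logarithmic forest distances, and Section~\ref{s_open} states what remains open.

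\section{Notation}\label{s_not}

We follow \cite{CheWalk}. A \emph{graph} $G$ is a connected multigraph with vertex set $V$, $|V|=n>1$, and positive edge weights; loops are allowed. Its weighted adjacency matrix is $A=(a_{ij})$, and $\rho$ is the spectral radius of $A$. For $0<t<\rho^{-1}$, put
\[
R_t=(r_{ij})=\sum_{k=0}^\infty(tA)^k=(I-tA)^{-1},\qquad \alpha=(t^{-1}-\rho)^{-1}.
\]
All entries of $R_t$ are positive. The \emph{walk distance} and the \emph{long walk distance} are
\begin{equation}\label{e_def}
d_t(i,j)=-\ln\frac{r_{ij}}{\sqrt{r_{ii}r_{jj}}},\qquad
d^{\LW}(i,j)=\lim_{\alpha\to\infty}\frac{2\alpha}{n}\,d_t(i,j).
\end{equation}
(The scaling factor used in \cite{CheWalk} is asymptotic to $2\alpha/n$.) We always use the normalization \eqref{e_def} of $d_t$. The diameters of these two distances are denoted by $\Delta_t$ and $\Delta^{\LW}$, and we put
\[
C_t=\bigl(e^{-d_t(i,j)}\bigr)_{i,j\in V}.
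\]
The resistance distance of a graph $G$, with the weights as conductances, is $d^{\rm r}_G$.

We write $\bm1$ for the vector of ones, $\bm1_i$ for the $i$th unit vector, and $\ov{\varphi(X)}$ for the result of applying $\varphi$ to each entry of $X$. The entrywise $s$th power of $X$ is $X^{\circ s}$. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite. A \emph{Stieltjes matrix} is a symmetric positive definite matrix with nonpositive off-diagonal entries, i.e., a symmetric nonsingular M-matrix.

Let $d$ be a symmetric function on $V\times V$ vanishing on the diagonal. It is \emph{squared Euclidean} if $d(i,j)=\|x_i-x_j\|_2^2$ for some vectors $x_i$. By Schoenberg's criterion, this holds if and only if
\begin{equation}\label{e_neg}
\sum_{i,j\in V}b_ib_j\,d(i,j)\le0\quad\text{whenever}\quad\sum_{i\in V}b_i=0.
\end{equation}
For $S\subseteq V$, the \emph{cut} $\delta_S(i,j)$ equals $1$ if $S$ contains exactly one of $i,j$, and $0$ otherwise. We call $d$ an \emph{$\ell_1$-metric} if it is a nonnegative combination of cuts (distinct points may be at distance zero). This is equivalent to isometric embeddability in $\ell_1$. Every $\ell_1$-metric is squared Euclidean, and every metric on at most four points is an $\ell_1$-metric. For these facts, see \cite{DezaLaurent}.

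\section{Preliminaries}\label{s_prel}

The first lemma summarizes Lemma~2 and Theorems~1 and~8 of \cite{CheWalk}.

\begin{lemma}[\cite{CheWalk}]\label{l_known}
{\rm(a)} The function $d_t$ is a graph-geodetic metric: $d_t(i,j)+d_t(j,k)=d_t(i,k)$ if and only if every path from $i$ to $k$ contains $j$.

{\rm(b)} For $i\ne j$, $e^{-2d_t(i,j)}=\sum_kw_kt^k$, where $w_k\ge0$ is the total weight of the commute cycles of length $k$ between $i$ and $j$.

{\rm(c)} Let $\tilde p$ be the positive eigenvector of $A$ with $\|\tilde p\|_2=1$. Then $d^{\LW}$ is the resistance distance of the graph with weighted adjacency matrix $(n\tilde p_i\tilde p_ja_{ij})$.
\end{lemma}

\begin{lemma}\label{l_stielt}
{\rm(a)} $C_t^{-1}$ is a Stieltjes matrix with the same off-diagonal zeros as $A$.

{\rm(b)} If $C$ has unit diagonal and $C^{-1}$ is an irreducible Stieltjes matrix, then $C=C_t$ for some graph and some $t$.

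{\rm(c)} A principal submatrix of an inverse Stieltjes matrix is an inverse Stieltjes matrix.
\end{lemma}

\begin{proof}
(a) We have $C_t^{-1}=X(I-tA)X$, where $X=\diag(\sqrt{r_{ii}})$.

(b) Take $\lambda$ greater than all eigenvalues of $C^{-1}$. Then $A=I-\lambda^{-1}C^{-1}$ is nonnegative and irreducible, $\rho(A)<1$, and $R_1=\lambda C$.

(c) Deleting row and column $k$ of $M^{-1}$ gives the inverse of the Schur complement $(m_{ij}-m_{ik}m_{kj}/m_{kk})_{i,j\ne k}$. This matrix is positive definite and its off-diagonal entries are nonpositive.
\end{proof}

\begin{lemma}[\cite{Chen,DMS}]\label{l_power}
If $C$ is the inverse of a nonsingular M-matrix and $s\ge1$ is real, then $C^{\circ s}$ is the inverse of a nonsingular M-matrix.
\end{lemma}

The following example will show the sharpness of two theorems.

\begin{example}\label{x_Kmm}
Let $G$ be the unweighted graph $K_{m,m}$, $m\ge2$, and let $\tau=mt\in(0,1)$. Summing the series for $R_t$, we find that $r_{ij}=\tau/(m(1-\tau^2))$ for vertices in different parts, $r_{ij}=\tau^2/(m(1-\tau^2))$ for distinct vertices in the same part, and $r_{ii}=1+\tau^2/(m(1-\tau^2))$. Hence the distance within a part is
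\begin{equation}\label{e_Kmm}
\Delta_t=\ln\bigl(1+m(\tau^{-2}-1)\bigr),
\end{equation}
and the distance between the parts is $\Delta_t+\ln\tau$. Suppose that $\psi(0)=0$ and $\psi(d_t)$ is squared Euclidean. Then \eqref{e_neg}, with $b_i=1$ on one part and $b_i=-1$ on the other, gives
\begin{equation}\label{e_test}
(m-1)\,\psi(\Delta_t)\le m\,\psi(\Delta_t+\ln\tau).
\end{equation}
\end{example}

\section{The walk distances as resistances}\label{s_res}

The long walk distance arises from reweighting the graph by its Perron vector. For finite $\alpha$, the same role is played by a column of $R_t$; in probabilistic terms, this is a Doob transform.

\begin{thm}\label{t_res}
For $j\in V$, let $G_{t,j}$ be the graph whose weighted adjacency matrix has the entries $t\,a_{kl}\,r_{kj}r_{lj}/r_{jj}$, $k,l\in V$. Then for all $i\in V$,
\begin{equation}\label{e_res}
d_t(i,j)=\tfrac12\ln\bigl(1+d^{\rm r}_{G_{t,j}}(i,j)\bigr).
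\end{equation}
Moreover, $\alpha\,d_t(i,j)$ is a nondecreasing function of $\alpha$, and so
\begin{equation}\label{e_upper}
d_t(i,j)\le\frac n{2\alpha}\,d^{\LW}(i,j).
\end{equation}
\end{thm}

\begin{proof}
Let $h=R_t\bm1_j/\sqrt{r_{jj}}$, $H=\diag h$, and $N=H(I-tA)H$. Then $N\bm1=H\bm1_j/\sqrt{r_{jj}}=\bm1_j$. Hence $N=L+\bm1_j\bm1_j^\T$, where $L$ is the Laplacian matrix of $G_{t,j}$. Put $y=N^{-1}\bm1_i$. Multiplying $Ny=\bm1_i$ by $\bm1^\T$ gives $y_j=1$, and therefore $Ly=\bm1_i-\bm1_j$. Thus
\[
d^{\rm r}_{G_{t,j}}(i,j)=y_i-y_j=r_{ii}/h_i^2-1=e^{2d_t(i,j)}-1.
\]

Now let $i\ne j$ and $\varepsilon=\alpha^{-1}$. By Lemma~\ref{l_known}(b), $e^{-2d_t(i,j)}=\sum_kw_k(\rho+\varepsilon)^{-k}$ is a sum of log-convex functions of $\varepsilon$, so it is log-convex. Hence $d_t(i,j)$ is concave in $\varepsilon$. As it tends to $0$ with $\varepsilon$, the ratio $d_t(i,j)/\varepsilon$ is nonincreasing in $\varepsilon$. Now \eqref{e_upper} follows from \eqref{e_def}.
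\end{proof}

Since $(1-t\rho)R_t\to\tilde p\tilde p^\T$ and $\alpha=t/(1-t\rho)$, the weights of $G_{t,j}$ divided by $\alpha$ tend to $\tilde p_k\tilde p_la_{kl}$. So Lemma~\ref{l_known}(c) is the limiting case of \eqref{e_res}. However, for finite $\alpha$ the graph $G_{t,j}$ depends on $j$, and \eqref{e_res} does not by itself give any embedding of $d_t$. The embeddings require different arguments.

\section{A random forest representation}\label{s_forest}

Suppose that $V$ is linearly ordered and that each vertex, independently of the others, chooses at most one \emph{parent} among the preceding vertices according to its own probability distribution. We call the result a \emph{random recursive forest} on $V$. Its edges need not be edges of $G$. We write $i\sim j$ if $i$ and $j$ lie in the same tree.

\begin{thm}\label{t_forest}
For every graph $G$, every $t\in(0,\rho^{-1})$, and every $s\ge1$, there is a random recursive forest on $V$ such that
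\begin{equation}\label{e_forest}
e^{-s\,d_t(i,j)}=\Pr(i\sim j),\quad i,j\in V.
\end{equation}
Consequently, $1-e^{-s\,d_t}$ is an $\ell_1$-metric:
\begin{equation}\label{e_cuts}
1-e^{-s\,d_t}=\frac12\sum_{S\subseteq V}\Pr(S\text{ is the vertex set of a tree of the forest})\;\delta_S.
\end{equation}
\end{thm}

\begin{proof}
By Lemmas~\ref{l_stielt}(a) and~\ref{l_power}, it suffices to prove the following claim: \emph{if $C=(c_{ij})$ has unit diagonal and $M=(m_{ij})=C^{-1}$ is a Stieltjes matrix, then $c_{ij}=\Pr(i\sim j)$ for some random recursive forest.} We use induction on the order of $C$, the case of order $1$ being trivial.

The matrix $M$ need not be diagonally dominant. However, $\bm1^\T M\bm1>0$, so some row of $M$, say row $k$, has a positive sum. The numbers
\[
q_l=-m_{kl}/m_{kk},\quad l\ne k,
\]
are then nonnegative and have sum less than $1$. The equation $MC=I$ gives
\begin{equation}\label{e_harm}
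c_{kj}=\sum_{l\ne k}q_l\,c_{lj},\quad j\ne k.
\end{equation}
By Lemma~\ref{l_stielt}(c) and the induction hypothesis, there is a random recursive forest on $V\setminus\{k\}$ with $\Pr(l\sim j)=c_{lj}$ for all $l,j\ne k$. Place $k$ last in the order. Independently of that forest, let $k$ choose the parent $l$ with probability $q_l$, and no parent with the remaining probability. This does not change the relation $\sim$ on $V\setminus\{k\}$. For $j\ne k$, \eqref{e_harm} yields
\[
\Pr(k\sim j)=\sum_{l\ne k}q_l\Pr(l\sim j)=c_{kj}.
\]
This proves the claim and \eqref{e_forest}. Finally, if $i\not\sim j$, then exactly two trees separate $i$ from $j$, and otherwise none does. Taking expectations gives \eqref{e_cuts}.
\end{proof}

The step in which a vertex copies the class of a randomly chosen vertex is familiar from the voter model \cite{HolleyLiggett}. The point of the proof is that a vertex whose coefficients $q_l$ can serve as probabilities exists at every stage.

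\begin{example}
For the unweighted cycle with vertices $1,2,3,4$ and $t=\frac14$, the entries of $C_t$ are $\frac27$ for adjacent vertices and $\frac17$ for opposite ones. For $s=1$, the construction gives the following forest. Vertex $2$ chooses $1$ with probability $\frac27$. Vertex $3$ chooses $1$ and $2$ with probabilities $\frac1{15}$ and $\frac4{15}$, respectively. Vertex $4$ chooses each of $1$ and $3$ with probability $\frac14$.
\end{example}

Multiplying \eqref{e_cuts} with $s=1$ by $2\alpha/n$ and letting $\alpha\to\infty$, we recover the fact that $d^{\LW}$ is an $\ell_1$-metric and hence squared Euclidean. The next corollary is a non-asymptotic form of this fact.

\begin{corol}[of Theorems \ref{t_res} and \ref{t_forest}]\label{c_dist}
Every walk distance $d_t$ embeds in $\ell_1$ with distortion at most
\[
\frac{\Delta_t}{1-e^{-\Delta_t}}\le1+\Delta_t\le1+\frac{n\Delta^{\LW}}{2\alpha}.
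\]
The linear growth in $\Delta_t$ cannot be improved.
\end{corol}

\begin{proof}
By concavity, $\Delta_t^{-1}(1-e^{-\Delta_t})\,x\le1-e^{-x}\le x$ on $[0,\Delta_t]$. Together with \eqref{e_cuts} and \eqref{e_upper}, this gives the bounds.

Now take an unweighted cubic graph and $t=\frac1{12}$. If $i$ and $j$ are at shortest path distance $k\ge1$, then $12^{-k}\le r_{ij}\le\frac43\,4^{-k}$ and $1\le r_{ii}\le\frac43$. Thus $k\ln3\le d_t(i,j)\le k\ln16$. For cubic expanders, the shortest path distance has diameter $O(\log n)$ and requires distortion $\Omega(\log n)$ in $\ell_1$ \cite{LLR}.
\end{proof}

\section{The transformations that make every walk distance squared Euclidean}\label{s_trans}

Theorem~\ref{t_forest} accounts for all transformations with the desired property. Moreover, asking only for a squared Euclidean distance does not enlarge their class.

\begin{thm}\label{t_trans}
For a function $\psi\colon[0,\infty)\to\mathbb R$ with $\psi(0)=0$, the following are equivalent:

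{\rm(a)} $\psi(d_t)$ is an $\ell_1$-metric for every graph and every $t\in(0,\rho^{-1})$;

{\rm(b)} $\psi(d_t)$ is squared Euclidean for every graph and every $t\in(0,\rho^{-1})$;

{\rm(c)} there are $\beta\ge0$ and a finite nonnegative measure $\mu$ on $[1,\infty)$ such that
\[
\psi(x)=\beta+\int_{[1,\infty)}(1-e^{-sx})\,d\mu(s),\quad x>0.
\]
\end{thm}

We need a classical representation; see \cite[Chapter~4, \S4]{BCR}. No continuity is assumed in it.

\begin{lemma}\label{l_bern}
Let $\psi\colon[0,\infty)\to[0,\infty)$ satisfy $\psi(0)=0$ and $\sum_{l,l'}b_lb_{l'}\psi(x_l+x_{l'})\le0$ for all finite families $x_l\ge0$ and $b_l\in\mathbb R$ with $\sum_lb_l=0$. Then
\[
\psi(x)=\beta+\gamma x+\int_{(0,\infty)}(1-e^{-sx})\,d\mu(s),\quad x>0,
\]
where $\beta,\gamma\ge0$ and $\mu$ is a nonnegative measure with $\int\min(1,s)\,d\mu(s)<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_trans}]
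The $\ell_1$-metrics on $V$ form a closed convex cone, which contains the discrete metric $\frac12\sum_i\delta_{\{i\}}$. So (c) implies (a) by Theorem~\ref{t_forest}. Clearly, (a) implies (b). Assume (b).

First we note that the path metric of a star with center $o$ and arbitrary positive edge lengths $x_l$ is a walk distance in the normalization \eqref{e_def}. Indeed, let $q_l=e^{-x_l}$, and consider the irreducible Stieltjes matrix of the quadratic form
\[
y_o^2+\sum_l\frac{(y_l-q_ly_o)^2}{1-q_l^2}.
\]
Its inverse is the covariance matrix of the variables $\xi_o$ and $q_l\xi_o+\sqrt{1-q_l^2}\,\xi_l$, where the $\xi$'s are independent standard normal. It has unit diagonal, entries $q_l$ between $o$ and $l$, and entries $q_lq_{l'}$ between distinct leaves. So Lemma~\ref{l_stielt}(b) applies. In particular, every positive number occurs as a distance, and hence $\psi\ge0$.

Let $x_0=0$, let $x_1,\ldots,x_k>0$, and let $b_0+\cdots+b_k=0$. Take the star having $m$ leaves at distance $x_l$ from the center for each $l\ge1$. Put the coefficient $b_0$ at the center and $b_l/m$ at each leaf of type $l$. Then \eqref{e_neg} becomes
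\[
\sum_{l,l'=0}^kb_lb_{l'}\psi(x_l+x_{l'})-\frac1m\sum_{l=1}^kb_l^2\,\psi(2x_l)\le0.
\]
Letting $m\to\infty$ shows that $\psi$ has the form given in Lemma~\ref{l_bern}. In particular, $\psi(x)=O(x)$ as $x\to\infty$.

It remains to prove that $\gamma=0$ and $\mu((0,1))=0$. Apply Example~\ref{x_Kmm} with $\tau=\frac12$. Then $\Delta_t=z_m+\ln2$, where $z_m=\ln\frac{3m+1}2$, and \eqref{e_test} reads
\[
m\bigl(\psi(z_m+\ln2)-\psi(z_m)\bigr)\le\psi(z_m+\ln2)=O(\ln m).
\]
For any $\sigma\in(0,1)$, the left-hand side is at least
\[
m\gamma\ln2+m\Bigl(\frac2{3m+1}\Bigr)^{\sigma}\int_{(0,\sigma]}(1-2^{-s})\,d\mu(s).
\]
Letting $m\to\infty$, we obtain $\gamma=0$ and $\mu((0,\sigma])=0$. Thus $\mu$ is concentrated on $[1,\infty)$, and so it is finite.
\end{proof}

\begin{corol}[of Theorem~\ref{t_trans}]
For $s>0$, the function $1-e^{-s\,d_t}$ is squared Euclidean for all graphs and all $t$ if and only if $s\ge1$. No positive power of $d_t$ is squared Euclidean for all graphs and all $t$.
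\end{corol}

\begin{proof}
A function as in (c) is bounded and approaches its limit at infinity at the rate $O(e^{-x})$.
\end{proof}

\section{Walk distances of small diameter}\label{s_small}

By Corollary~\ref{c_dist}, a walk distance of small diameter is close to a squared Euclidean distance. It turns out that it \emph{is} squared Euclidean, with a threshold that does not depend on the graph.

\begin{thm}\label{t_small}
If $\Delta_t\le\ln3$, then $d_t$ is squared Euclidean. In particular, this holds whenever
\[
\alpha\ge\frac{n\Delta^{\LW}}{2\ln3}.
\]
On the other hand, let $\Delta_*=1.2564\ldots$ be the positive root of $e^x=1+2x$. For every $\Delta>\Delta_*$, some unweighted graph has a walk distance of diameter $\Delta$ that is not squared Euclidean.
\end{thm}

We first prove three lemmas. Call $K=(k_{ij})$ a \emph{potential} if $N=K^{-1}$ is a Stieltjes matrix and the vector $\kappa=N\bm1$ is nonnegative. The entries of a potential are nonnegative. With $w_{il}=-N_{il}\ge0$ for $i\ne l$, every vector $y$ satisfies
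\begin{equation}\label{e_N}
(Ny)_i=\kappa_iy_i+\sum_{l\ne i}w_{il}(y_i-y_l).
\end{equation}

\begin{lemma}\label{l_gauge}
There is a potential $K$ such that $1\le k_{ij}\le e^{\Delta_t}$ and $e^{-d_t(i,j)}=k_{ij}/\sqrt{k_{ii}k_{jj}}$ for all $i,j\in V$.
\end{lemma}

\begin{proof}
Let the probability vector $\nu$ minimize $\nu^\T C_t\nu$. Let $a>0$ be the minimum and $S$ the support of $\nu$. The optimality conditions say that $h=C_t\nu$ satisfies $h_i\ge a$, with equality on $S$. Put
\[
H=\diag h,\qquad\lambda=a^2e^{\Delta_t},\qquad K=\lambda H^{-1}C_tH^{-1}.
\]
Then $K^{-1}\bm1=\lambda^{-1}H\nu$. So $K$ is a potential, and $\kappa$ has support $S$. The formula for $d_t$ is clear, and $k_{ij}\le\lambda/a^2=e^{\Delta_t}$.

Let $y$ be a column of $K$, so that $Ny\ge0$. If $y$ attains its minimum at $i\notin S$, then by \eqref{e_N} it attains it at all neighbors of $i$. Since $G$ is connected, the minimum is attained on $S$. Applying this twice and using the symmetry of $K$, we see that the least entry of $K$ is attained on $S\times S$. There $k_{ij}=e^{\Delta_t-d_t(i,j)}\ge1$.
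\end{proof}

The next lemma is related to the study of convex functions of potentials in \cite{DMS}.

\begin{lemma}\label{l_trunc}
If $K$ is a potential and $u\ge0$, then $-K\preceq\ov{\min(K,u)}\preceq K$.
\end{lemma}

\begin{proof}
Let $K_u=\ov{\min(K,u)}$, and let $y$ and $z$ be the $j$th columns of $K$ and $K_u$. If $z_i=u$, then $(Nz)_i\ge0$ by \eqref{e_N}. Otherwise $z_i=y_i$, and $z\le y$ gives $(Nz)_i\ge(Ny)_i\ge0$. Furthermore,
\[
\bm1^\T Nz=\kappa^\T z\le\kappa^\T y=\bm1^\T Ny=1.
\]
Thus $NK_u$ is a nonnegative matrix with column sums at most $1$, and its spectral radius is at most $1$. It is similar to the symmetric matrix $K^{-1/2}K_uK^{-1/2}$, whose eigenvalues therefore lie in $[-1,1]$.
\end{proof}

\begin{lemma}\label{l_square}
If $K$ is a potential and $k_{ii}\le\Lambda$ for all $i$, then $K^{\circ2}\preceq2\Lambda K$.
\end{lemma}

\begin{proof}
Adjoin a vertex $0$ and put $w_{i0}=\kappa_i$, $\bm1_0=0$, and $k_{i0}=k_{0i}=k_{00}=0$. For each pair $f=\{i,j\}$ of distinct elements of $V\cup\{0\}$, put $w_f=w_{ij}$ and $g_f=\bm1_i-\bm1_j$, with an arbitrary orientation. Then $N=\sum_fw_fg_fg_f^\T$.

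Fix $b\in\mathbb R^V$. Put $y=Kb$, $y_0=0$, $\bar y_f=\frac12(y_i+y_j)$, and
\[
B=\diag b,\qquad Y=\diag y,\qquad Z=\sum_fw_f\,\bar y_f\,g_fg_f^\T,
\]
where all matrices are indexed by $V$. We have
\[
B=YN+NY-2Z.
\]
Indeed, the off-diagonal entries on the right vanish, and the $i$th diagonal entry is $\sum_jw_{ij}(y_i-y_j)=(Ny)_i=b_i$, the sum including $j=0$. Hence $BK=Y+NYK-2ZK$. Using $NK=I$, the cyclicity of the trace, and transposition, we obtain
\begin{equation}\label{e_trace}
b^\T K^{\circ2}b=\tr\bigl((BK)^2\bigr)=2\tr(Y^2)+2\tr(YNYK)-8\tr(YZK)+4\tr\bigl((ZK)^2\bigr).
\end{equation}

Consider the transfer current matrix $\Pi_{ff'}=\sqrt{w_fw_{f'}}\;g_f^\T Kg_{f'}$. Since $KNK=K$, it is an orthogonal projection, so $\sum_{f'}\Pi_{ff'}^2=\Pi_{ff}$. The inequality $2\bar y_f\bar y_{f'}\le\bar y_f^2+\bar y_{f'}^2$ now gives
\[
\tr\bigl((ZK)^2\bigr)=\sum_{f,f'}\bar y_f\bar y_{f'}\Pi_{ff'}^2\le\sum_f\bar y_f^2\,\Pi_{ff}=\sum_fw_f\,\bar y_f^2\,(k_{ii}+k_{jj}-2k_{ij}).
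\]
The other three traces are also sums over the pairs $f=\{i,j\}$:
\begin{align*}
\tr(Y^2)=\tr(Y^2NK)&=\sum_fw_f\bigl(y_i^2(k_{ii}-k_{ij})+y_j^2(k_{jj}-k_{ij})\bigr),\\
\tr(YNYK)&=\sum_fw_f\bigl(y_i^2k_{ii}-2y_iy_jk_{ij}+y_j^2k_{jj}\bigr),\\
\tr(YZK)&=\sum_fw_f\,\bar y_f\bigl(y_i(k_{ii}-k_{ij})+y_j(k_{jj}-k_{ij})\bigr).
\end{align*}
Substitute these in \eqref{e_trace}. In the term corresponding to $f$, the coefficient of $w_fk_{ii}$ is $4(y_i-\bar y_f)^2=(y_i-y_j)^2$, and the same holds for $w_fk_{jj}$. The coefficient of $w_fk_{ij}$ is $-8\bar y_f^2+16\bar y_f^2-8\bar y_f^2=0$. Therefore
\[
b^\T K^{\circ2}b\le\sum_fw_f(k_{ii}+k_{jj})(y_i-y_j)^2\le2\Lambda\,y^\T Ny=2\Lambda\,b^\T Kb.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_small}]
Let $\Delta_t\le\ln3$, and take $K$ from Lemma~\ref{l_gauge}. Its entries lie in $[1,3]$. On this interval, for a suitable constant $c$,
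\begin{equation}\label{e_log}
\begin{split}
\ln x=c+\frac{6x-x^2}8&+\int_1^2\Bigl(\frac1{u^2}-\frac14\Bigr)\bigl(x+\min(x,u)\bigr)\,du\\
&+\int_2^3\Bigl(\frac14-\frac1{u^2}\Bigr)\bigl(x-\min(x,u)\bigr)\,du.
\end{split}
\end{equation}
Indeed, since $\int_1^2(u^{-2}-\frac14)\,du=\frac14$, the derivative of the right-hand side, both for $x\le2$ and for $x\ge2$, is
\[
\frac{3-x}4+\frac14+\int_x^2\Bigl(\frac1{u^2}-\frac14\Bigr)du=\frac1x.
\]

Apply \eqref{e_log} to the entries of $K$. The matrices $6K-K^{\circ2}$ and $K\pm\ov{\min(K,u)}$ are positive semidefinite by Lemmas~\ref{l_square} and~\ref{l_trunc}, and their coefficients are nonnegative. So $\ov{\ln K}-c\bm1\bm1^\T$ is positive semidefinite. Since $d_t(i,j)=\frac12(\ln k_{ii}+\ln k_{jj})-\ln k_{ij}$, every $b$ with $\sum_ib_i=0$ satisfies
\[
\sum_{i,j}b_ib_j\,d_t(i,j)=-b^\T\,\ov{\ln K}\,b\le0.
\]
Thus $d_t$ is squared Euclidean. The condition on $\alpha$ implies $\Delta_t\le\ln3$ by \eqref{e_upper}.

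Now let $\Delta>\Delta_*$. In Example~\ref{x_Kmm}, choose $\tau^{-2}=1+(e^\Delta-1)/m$, so that $\Delta_t=\Delta$ by \eqref{e_Kmm}. If $d_t$ is squared Euclidean, then \eqref{e_test} with $\psi(x)=x$ gives
\[
\frac m2\ln\Bigl(1+\frac{e^\Delta-1}m\Bigr)\le\Delta.
\]
As $m\to\infty$, the left-hand side tends to $(e^\Delta-1)/2>\Delta$. So the inequality fails for large $m$.
\end{proof}

\section{Graphs whose walk distances are all $\ell_1$-metrics}\label{s_minor}

Gupta, Newman, Rabinovich, and Sinclair \cite{GNRS} showed that all weighted shortest path distances on a graph are $\ell_1$-metrics exactly when it has no $K_{2,3}$ minor; see also \cite{CHLT}. The same condition governs the whole family of walk distances.

\begin{thm}\label{t_minor}
For a connected multigraph $G$, the following are equivalent:

{\rm(a)} $d_t$ is an $\ell_1$-metric for all positive edge weights and all $t\in(0,\rho^{-1})$;

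{\rm(b)} $d_t$ is squared Euclidean for all positive edge weights and all $t\in(0,\rho^{-1})$;

{\rm(c)} $G$ has no $K_{2,3}$ minor.
\end{thm}

The following lemma is an instance of the total positivity of walk matrices \cite{Fomin}. We include a short proof. For the resistance distance on circular planar networks, the corresponding inequality is due to Forcey \cite{Forcey}.

\begin{lemma}\label{l_cross}
Let $i,j,k,l$ be distinct vertices such that every path from $i$ to $k$ meets every path from $j$ to $l$. Then $d_t(i,k)+d_t(j,l)\ge d_t(i,j)+d_t(k,l)$.
\end{lemma}

\begin{proof}
Otherwise $r_{ij}r_{kl}<r_{ik}r_{jl}$, and we can choose $\lambda$ with $r_{ij}/r_{ik}<\lambda<r_{lj}/r_{lk}$. The vector $y=R_t(\bm1_j-\lambda\bm1_k)$ then satisfies $y_i<0<y_l$.

Let $U$ be the component containing $l$ of the subgraph induced by the vertices where $y$ is positive. Let $z$ equal $y$ on $U$ and $0$ elsewhere. Since $y\le0$ at the neighbors of $U$ outside $U$,
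\[
0<z^\T(I-tA)z\le z^\T(I-tA)y=z_j-\lambda z_k.
\]
Hence $z_j>0$, i.e., $j\in U$. The same argument applied to $-y$ shows that $i$ and $k$ are joined by a path on which $y$ is negative. This path is disjoint from a path joining $j$ and $l$ in $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_minor}]
Clearly, (a) implies (b).

Assume (c). It is well known that, up to loops and parallel edges, each block of $G$ is then outerplanar or equal to $K_4$ (see, e.g., \cite{GNRS}). For a block $\mathcal B$, let $\pi_{\mathcal B}(i)$ be the vertex at which the paths from $i$ enter $\mathcal B$. By Lemma~\ref{l_known}(a),
\[
d_t(i,j)=\sum_{\mathcal B}d_t\bigl(\pi_{\mathcal B}(i),\pi_{\mathcal B}(j)\bigr).
\]
So it suffices to show that the restriction of $d_t$ to each block is an $\ell_1$-metric. This is automatic for blocks with at most four vertices.

Number the vertices of any other block $1,\ldots,m$ along its outer cycle, with indices modulo $m$. We use the standard circular decomposition \cite{ChepoiFichet}. For distinct $k$ and $l$, put
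\[
\lambda_{kl}=\lambda_{lk}=\tfrac12\bigl(d_t(k,l)+d_t(k+1,l+1)-d_t(k,l+1)-d_t(k+1,l)\bigr).
\]
If $k,k+1,l,l+1$ are distinct, then every path from $k$ to $l$ meets every path from $k+1$ to $l+1$, because these paths stay in the outerplanar block. So $\lambda_{kl}\ge0$ by Lemma~\ref{l_cross}. In the remaining cases, $\lambda_{kl}\ge0$ by the triangle inequality. For $1\le i<j\le m$, telescoping gives
\[
\sum_{k=i}^{j-1}\ \sum_{l=j}^{i+m-1}\lambda_{kl}=d_t(i,j).
\]
This means that $d_t=\sum_{1\le k<l\le m}\lambda_{kl}\,\delta_{\{k+1,\ldots,l\}}$ on the block, which proves (a).

Finally, suppose that $G$ has a $K_{2,3}$ minor. As $K_{2,3}$ has maximum degree $3$, $G$ contains a subdivision of it. Assign positive lengths $\ell_f$ to the edges of $G$ so that each of the six subdivided edges has total length $1$ and every other edge has length $3$. Let $\ell(i,j)$ be the resulting path metric. Give the edge $f$ the weight $\varepsilon^{\ell_f}$ and take $t=1$, which is admissible for all $\varepsilon\le\varepsilon_0$ if $\varepsilon_0$ is small. Every walk from $i$ to $j$ has total length at least $\ell(i,j)$, so
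\[
\varepsilon^{\ell(i,j)}\le r_{ij}(\varepsilon)\le(\varepsilon/\varepsilon_0)^{\ell(i,j)}\,r_{ij}(\varepsilon_0),\quad i,j\in V.
\]
Hence $d_t/\ln(1/\varepsilon)\to\ell$ as $\varepsilon\to0$. On the five vertices of $K_{2,3}$, $\ell$ is the shortest path distance of $K_{2,3}$. Take $b_i=3$ on the smaller part, $b_i=-2$ on the larger part, and $b_i=0$ elsewhere. Then $\sum_{i,j}b_ib_j\,\ell(i,j)=12>0$. So $d_t$ violates \eqref{e_neg} for small $\varepsilon$, and (b) fails.
\end{proof}

\section{Walk distances as logarithmic forest distances}\label{s_logfor}

The \emph{logarithmic forest distance} \cite{CheForest} of a graph with Laplacian matrix $L$, with scaling factor $1$, is obtained by replacing $R_t$ with $(I+L)^{-1}$ in \eqref{e_def}. By \cite[Theorem~7]{CheWalk}, it is a walk distance of the same graph with suitable loops. The converse also holds.

\begin{thm}\label{t_logfor}
Every walk distance of $G$ is the logarithmic forest distance of a graph that differs from $G$ only in its edge weights.
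\end{thm}

\begin{proof}
We use the matrix scaling of Marshall and Olkin \cite{MarshallOlkin}. Let $M=I-tA$. Since $M$ is positive definite, the function $\frac12x^\T Mx-\sum_i\ln x_i$ attains its minimum on the open positive orthant. At the minimum point, $x_i(Mx)_i=1$ for all $i$. Thus, with $X=\diag x$, we have $XMX=I+L$, where $L$ is the Laplacian matrix of the graph with weighted adjacency matrix $tXAX$. So $(I+L)^{-1}=X^{-1}R_tX^{-1}$, and the factors $X^{-1}$ cancel in \eqref{e_def}.
\end{proof}

Consequently, Theorems~\ref{t_forest}, \ref{t_trans}, and~\ref{t_minor} hold for the logarithmic forest distances as well. So do the bounds $\ln3$ and $\Delta_*$ on the diameter threshold in Theorem~\ref{t_small}.

\section{Two open questions}\label{s_open}

Theorems~\ref{t_trans} and~\ref{t_minor} are complete characterizations, whereas Theorem~\ref{t_small} leaves a gap. The largest $\Delta$ such that every walk distance of diameter at most $\Delta$ is squared Euclidean lies between $\ln3=1.0986\ldots$ and $\Delta_*=1.2564\ldots$ We expect it to equal $\Delta_*$, but have not proved this. We also do not know whether there is a positive threshold below which every walk distance is an $\ell_1$-metric; Corollary~\ref{c_dist} gives only a distortion tending to $1$ as the diameter tends to $0$.

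\end{document}
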